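# The Fourier coefficients of holomorphic second-order modular forms and rational points on elliptic curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Diamantis and O'Sullivan [DO] determined the dimensions of the spaces of holomorphic second-order forms. They then asked what the Fourier coefficients of these forms are, and whether they have any arithmetic meaning. We give an answer for $\Gamma_0(N)$ and $\Gamma_1(N)$. In every order there is a basis with rational coefficients, and in weight 2 the coefficients detect rational points.

The modularity theorem implies that the Hasse invariants of an elliptic curve $E/\mathbb Q$ are the coefficients $a(p)$ of a cusp form, taken modulo $p$. A rational point $P$ has a companion invariant $\theta_p(P)$. We prove that if $E$ has analytic rank one, then $\theta_p(P)$ is the $p$th coefficient of a second-order form. Within a natural class of forms the converse also holds. At prime level we obtain a dimension formula which counts the newforms whose $L$-function has a simple central zero.

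The closest earlier work is that of Darmon, Rotger and Sols [DRS]. They obtain rational points, now called Chow–Heegner points, from complex periods of double integrals; see also [DL]. Bruinier and Ono [BO] detect central derivatives by the transcendence of coefficients of harmonic Maass forms. The link between higher-order forms and iterated integrals is developed in [DS] and [Sr]. Our forms are logarithmic derivatives of analogues of Kronecker's product $\prod_\alpha (j(z)-j(\alpha z))$, and the congruence behind them is related to the integrality of the sigma function of [MT]. The converse statements need a transcendence argument in the tradition of [CC], [An], [Bs] and [Wü]. We use the theorems of Gross–Zagier and Kolyvagin, and we prove no new case of the Birch and Swinnerton-Dyer conjecture.

## 2. Definitions and Statement of Main Results

Let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$, viewed in $PSL_2(\mathbb R)$ and acting on the upper half plane $\mathfrak H$. Put $q=e(z)=e^{2\pi iz}$. Let $X$ be the compactified modular curve. We use the model over $\mathbb Q$ whose rational functions are those with rational $q$-expansion, so that the cusp $\infty$ is rational. Let $J$ be the Jacobian and $g$ the genus. Our results are trivial when $g=0$, so we assume $g\ge1$, and hence $N\geq 11$.

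Let $k$ be even and put $M_k^0(\Gamma)=0$. The space $M_k^{r+1}(\Gamma)$ of forms of order $r+1$ consists of the functions $F$ satisfying:

- **H.** $F$ is holomorphic on $\mathfrak H$.
- **A.** $F|_k(\gamma-1)\in M_k^r(\Gamma)$ for all $\gamma\in\Gamma$.
- **P.** $F|_k(\gamma-1)=0$ for all parabolic $\gamma\in\Gamma$.
- **N.** $F$ has at most polynomial growth at each cusp.

Thus $M_k^1(\Gamma)=M_k(\Gamma)$. A subscript $\mathbb Q$ denotes the forms with rational Fourier coefficients at $\infty$. We identify a weight 2 form $F$ with the differential $F\,dq/q$.

As in [DO], let $R_2^2(\Gamma)$ be the space of $F\in M_2^2(\Gamma)$ for which every $F|_2(\gamma-1)$ lies in $S_2(\Gamma)$. For such $F$ the map $\gamma\mapsto F|_2(\gamma-1)$ is a homomorphism on $H_1(X,\mathbb Z)$, and we have an alternating form
$$
e_F(\gamma,\delta)=\int_\delta F|_2(\gamma-1)-\int_\gamma F|_2(\delta-1).
$$
We say that $F$ is of *Hecke type* if $e_F$ is a complex linear combination of the forms
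$$
(\gamma,\delta)\mapsto T\gamma\cdot\delta+\gamma\cdot T\delta,
$$
where $T$ is in the Hecke algebra and the dot is the intersection pairing. Write $\mathcal H(\Gamma)$ for the space of these forms. It contains $M_2(\Gamma)$.

Let $E:y^2=x^3+Ax+B$ be an elliptic curve over $\mathbb Q$ and let $P=(x_0,y_0)\in E(\mathbb Q)$. For a large prime $p$ write
$$
(x^3+Ax+B)^{(p-1)/2}=\sum_j b_jx^j,\qquad \theta_p(P)=y_0\sum_{j\ge p}b_jx_0^{\,j-p}\ \bmod p. \tag{2.1}
$$
The coefficient $b_{p-1}$ is the Hasse invariant. The quantity $\theta_p(P)$ is familiar from $p$-descent in characteristic $p$; see [Vo].

**Theorem 2.1.** *Let $E/\mathbb Q$ have conductor $N$, and let $P\in E(\mathbb Q)$ have infinite order. The following are equivalent.*

1. *$L(E,s)$ has a simple zero at $s=1$.*
2. *There is a second-order form $\sum a(n)q^n\in\mathcal H(\Gamma_1(N))_{\mathbb Q}$ with $a(1)=0$ such that*
$$
a(p)\equiv\theta_p(P)\pmod p
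$$
*for all but finitely many primes $p$.*

Let $\mathcal A=\prod_p\mathbb F_p/\bigoplus_p\mathbb F_p$. This is the $\mathbb Q$-algebra in which finite periods take their values; see [Ro]. If $F=\sum a(n)q^n$ has rational coefficients and $a(p)$ is $p$-integral for all large $p$, put
$$
\Phi(F)=\big(a(p)-a(1)\big)_p\in\mathcal A.
$$
We shall see that $\Phi$ is defined on all of $\mathcal H(\Gamma)_{\mathbb Q}$.

**Theorem 2.2.** *Let $N$ be prime. Let $r(N)$ be the number of newforms $f\in S_2(\Gamma_0(N))$ for which $L(f,s)$ has a simple zero at $s=1$. Then*
$$
\dim_{\mathbb Q}\Phi\big(M_2(\Gamma_0(N))_{\mathbb Q}\big)=g,\qquad
\dim_{\mathbb Q}\Phi\big(\mathcal H(\Gamma_0(N))_{\mathbb Q}\big)=g+r(N).
$$

**Theorem 2.3.** *For all $N$, all even $k$ and all $r$, the space $M_k^r(\Gamma)$ has a basis of forms with rational Fourier coefficients.*

## 3. Rational bases for $M_k^r(\Gamma)$

This section proves Theorem 2.3 and is not needed afterwards.

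Let $M_k^!$ be the space of weight $k$ forms that are holomorphic except for a possible pole at the cusp $\infty$. It is spanned by forms with rational expansions. Choose differentials $\eta_1,\dots,\eta_{2g}$ over $\mathbb Q$, regular away from $\infty$, that represent a basis of $H^1(X,\mathbb C)$.

For words $w$ in the letters $1,\dots,2g$ we define holomorphic functions $I_w$ on $\mathfrak H$. Put $I_\emptyset=1$, and let $I_{iw}\in\mathbb Q((q))[\log q]$ be the primitive of $I_w\eta_i$ with constant term zero. Differentiation and induction give constants $c_u(\gamma)$ with
$$
I_w(\gamma z)=\sum_{w=vu}I_v(z)\,c_u(\gamma),\qquad c_\emptyset=1,\qquad c_i(\gamma)=\int_\gamma\eta_i. \tag{3.1}
$$
Hence $(\gamma_1-1)\cdots(\gamma_s-1)$ kills $I_w$ when $|w|<s$, and it sends $I_{i_s\cdots i_1}$ to $c_{i_1}(\gamma_1)\cdots c_{i_s}(\gamma_s)$. These products form a basis of the $s$-linear forms on $H_1(X,\mathbb C)$. Since $c_w(\gamma)$ is the constant term of $I_w(\gamma z)$, it follows that the functions $c_w$ on $\Gamma$ are linearly independent.

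Let $\mathcal C$ be the space of holomorphic functions on $\mathfrak H$ with the following two properties in weight $k$. They grow at most exponentially at each point of $\Gamma\infty$. At every other point of $\mathbb P^1(\mathbb Q)$ they are bounded and invariant under the stabilizer. This space is $\Gamma$-stable and contains $M_k^r(\Gamma)$ and every $M_k^!I_w$.

**Lemma 3.1.** *If $F\in\mathcal C$ is killed by all products of $r+1$ factors $\gamma-1$, then $F=\sum_{|w|\le r}g_wI_w$ with $g_w\in M_k^!$.*

**Proof:** The map $(\gamma_1,\dots,\gamma_r)\mapsto F|_k(\gamma_1-1)\cdots(\gamma_r-1)$ takes values in $M_k^!$ and is a homomorphism in each variable. In each variable it vanishes on elliptic elements and on the stabilizers of cusps inequivalent to $\infty$. By the relation among the standard generators of $\Gamma$, it also vanishes on the stabilizer of $\infty$. It is therefore multilinear on $H_1(X,\mathbb Z)$. Subtracting a suitable $\sum_{|w|=r}g_wI_w$ makes it zero, and we finish by induction. ∎

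A function $F=\sum_{|w|\le r}g_wI_w$ lies in $M_k^{r+1}(\Gamma)$ exactly when the expansion of every translate $F|_k\gamma$ lies in $\mathbb C[[q]]$. Necessity is clear. For sufficiency, the condition gives **P** and **N**, and then **A** follows by induction on $r$. Now (3.1) gives
$$
F|_k\gamma=\sum_uc_u(\gamma)F_u,\qquad F_u=\sum_vg_{vu}I_v.
$$
As the $c_u$ are independent, the condition says that no $F_u$ contains $\log q$ or a negative power of $q$. These are linear equations with rational coefficients in the tuple $(g_w)$. Their solutions are spanned by rational solutions, and Theorem 2.3 follows.

## 4. Second-order forms attached to Hecke correspondences

Choose a symmetric bidifferential $\Omega$ on $X\times X$ whose only pole is a double pole along the diagonal, with leading coefficient 1. Such forms exist over $\mathbb C$; see [Fa], Chapter II. The conditions are linear and defined over $\mathbb Q$, so we may take $\Omega$ over $\mathbb Q$.

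Write $\Omega=\Omega_0+\sum s_{ij}\,\omega_i\boxtimes\omega_j$. Here $\Omega_0$ has zero $a$-periods, the $\omega_i$ are the normalized holomorphic differentials, and $s_{ij}=s_{ji}$. The periods $\rho(\gamma)=\int_\gamma\Omega(z,\cdot)$ lie in $S_2(\Gamma)$. The $b$-periods of $\Omega_0$ are $2\pi i\,\omega_j$, so
$$
\int_\delta\rho(\gamma)-\int_\gamma\rho(\delta)=-2\pi i\ \gamma\cdot\delta. \tag{4.1}
$$

Lift $\mathfrak H\cup\mathbb P^1(\mathbb Q)\to X$ to the universal cover of $X$. With $\mathcal E$ the prime form, set
$$
\Lambda(z,w)=c\,\frac{\mathcal E(z,w)}{\mathcal E(z,\infty)\,\mathcal E(\infty,w)}\exp\Big(\sum s_{ij}\int_\infty^z\omega_i\int_\infty^w\omega_j\Big).
$$
The constant $c$ is chosen so that $e(z)\Lambda(z,w)\to1$ as $z\to i\infty$. The function $\Lambda$ is antisymmetric. Its divisor is the pullback of the diagonal minus $\infty\times X$ and $X\times\infty$. The differential
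$$
K(z,w)=d_z\log\Lambda(z,w)=\int_\infty^w\Omega(z,\cdot)
$$
is $\Gamma$-invariant in $z$ and satisfies
$$
K(z,\gamma w)=K(z,w)+\rho(\gamma)(z). \tag{4.2}
$$

**Lemma 4.1.** *Put $q_1=e(z)$ and $q_2=e(w)$. Near $q_1=q_2=0$ we have*
$$
\Lambda(z,w)=(q_1^{-1}-q_2^{-1})\exp L_1,\qquad
\Lambda(z,\sigma w)=u_\sigma(z)\exp L_\sigma\quad(\sigma\in\Gamma_0(N),\ \sigma\notin\Gamma).
$$
*Here $d\log u_\sigma\in M_2(\Gamma)$, and for some integer $M$*
$$
L_\sigma=\sum_{m,j\ge1}\frac{b^\sigma_{m,j}}{mj}\,q_1^mq_2^j,\qquad b^\sigma_{m,j}\in\mathbb Z[1/M].
$$

**Proof:** Put $u_\sigma(z)=\Lambda(z,\sigma\infty)$. Its logarithmic derivative is a differential on $X$ with simple poles at two cusps, so it lies in $M_2(\Gamma)$.

The functions $\Lambda(z,w)/(q_1^{-1}-q_2^{-1})$ and $\Lambda(z,\sigma w)/u_\sigma(z)$ are holomorphic at the origin and equal 1 on both axes. Their logarithms therefore have the stated shape. The $b^\sigma_{m,j}$ are the coefficients of $\Omega-dq_1dq_2/(q_1-q_2)^2$ in the first case and of $\Omega(z,\sigma w)$ in the second.

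The diamond operator $\sigma$ is defined over $\mathbb Q$, and $1/j\in q+q^2\mathbb Z[[q]]$ is a local parameter at $\infty$. Hence a rational function on $X\times X$ over $\mathbb Q$ that is regular at $(\infty,\infty)$ has its expansion in $\mathbb Z[1/M][[q_1,q_2]]$ for some $M$. Exact division by $(q_1-q_2)^2$ preserves this ring. ∎

For $D>0$ and $r$ modulo $2N$, consider the positive or negative definite integral forms $Q=[NA,B,C]$ of discriminant $-D$ with $B\equiv r\pmod{2N}$. Let $z_Q\in\mathfrak H$ be the root of $Q$. The Heegner divisor
$$
Z(D,r)=\sum_{Q\bmod\Gamma_0(N)}\frac{(z_Q)}{|\Gamma_0(N)_Q|}
$$
on $X_0(N)$ is defined over $\mathbb Q$. It is zero unless $-D\equiv r^2\pmod{4N}$. Let $y(D,r)\in J_0(N)(\mathbb Q)\otimes\mathbb Q$ be the class of $Z(D,r)-\deg Z(D,r)\cdot\infty$.

Let $n\ge1$ and $(a,N)=1$. For $\Gamma=\Gamma_1(N)$, let $\mathcal S(a,n)$ be the set of integral matrices $\left(\begin{smallmatrix}a'&b'\\Nc'&d'\end{smallmatrix}\right)$ of determinant $n$ with $a'\equiv a\pmod N$. For $\Gamma=\Gamma_0(N)$ take the union of these sets over $a$, modulo $\pm1$. In both cases the set defines a Hecke operator $T$. We call $T$ *admissible* if the set contains no scalar matrix.

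The admissible operators span the Hecke algebra over $\mathbb Q$. Indeed, they include $T_n$ for all nonsquare $n$, so by duality it suffices to show that a cusp form supported on squares is zero. Such a form has $\sum_{n\le x}|a(n)|^2\ll x^{3/2+\varepsilon}$, whereas Rankin's theorem gives $\gg x^2$ for a nonzero form.

For $\Gamma_1(N)$ put
$$
Z_T=\sum_{t^2<4n}Z(4n-t^2,\,t-2a). \tag{4.3}
$$
For $\Gamma_0(N)$ let $Z_T$ be half the sum of (4.3) over $a\in(\mathbb Z/N\mathbb Z)^\times$. Choose a differential $\omega_T$ on $X_0(N)$, defined over $\mathbb Q$, with simple poles and residue divisor $Z_T-\deg Z_T\cdot\infty$. Let $y_T$ be the class of this divisor.

**Proposition 4.2.** *For each admissible $T$ there is $F_T\in R_2^2(\Gamma)_{\mathbb Q}$ such that*
$$
e_{F_T}(\gamma,\delta)=-2\pi i\,(T\gamma\cdot\delta+\gamma\cdot T\delta), \tag{i}
$$
$$
\Phi(F_T)=-\Phi(\omega_T). \tag{ii}
$$

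**Proof:** Representatives for $\Gamma\backslash\mathcal S(a,n)$ are
$$
\alpha=\sigma_A\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad AD=n,\quad A>0,\quad (A,N)=1,\quad B\bmod D,
$$
with suitable $\sigma_A\in\Gamma_0(N)$. We take $\sigma_A=1$ whenever $\sigma_A\in\Gamma$. Define
$$
\Psi=d\log\prod_\alpha\Lambda(z,\alpha z).
$$

*Automorphy.* Write $\alpha\gamma=\gamma_\alpha\alpha'$, so that $T\gamma=\sum\gamma_\alpha$ in homology. Applying (4.2) in each variable of $\Lambda$ gives
$$
\Psi|_2(\gamma-1)=\rho(T\gamma)+T\rho(\gamma). \tag{4.4}
$$
This is a cusp form, and it vanishes for parabolic $\gamma$. Since $\int_\delta Th=\int_{T\delta}h$, equation (4.1) shows that $\Psi$ satisfies (i).

*Poles.* Suppose the stabilizer of $z_0\in\mathfrak H$ in $\Gamma$ has order $\nu$. With $\zeta=(z-z_0)/(z-\bar z_0)$, the function $\zeta^\nu$ is a local coordinate on $X$. If a coset $\Gamma\alpha$ contains a matrix fixing $z_0$, then it contains exactly $\nu$ of them. Each acts by $\zeta\mapsto\kappa\zeta$, and $\kappa^\nu\ne1$ by admissibility. So $\Lambda(z,\alpha z)$ vanishes to order $\nu$ at $z_0$.

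The residue of $\Psi$ at $z_0$ is therefore the number of elements of $\mathcal S(a,n)$ fixing $z_0$. Attach to each matrix its trace $t$ and the form $[Nc',d'-a',-b']$. By (4.3), this number is also the residue at $z_0$ of the pullback of $\omega_T$. Thus $\Psi-\omega_T$ is holomorphic on $\mathfrak H$.

*Growth.* Let $z$ tend to a cusp with local parameter $q_c$. Then $\alpha z$ tends to a cusp with parameter $\epsilon q_c^{\mu}$, where $\mu>0$ and $|\epsilon|=1$. Up to a unit, $\Lambda(z,\alpha z)$ is a power of $q_c$, multiplied by $q_c-\epsilon q_c^\mu$ if the two cusps are equivalent. This last factor is not identically zero, by admissibility. Hence $\Psi$ is bounded at each cusp.

*Coefficients.* By Lemma 4.1 there is $h\in M_2(\Gamma)$ such that
$$
\Psi-h=q\frac d{dq}\log\prod_{\sigma_A=1}(q^{-D}-q^{-A})+\sum_A\sum_{m,j\ge1}\frac{m+jA}{mj}\,b^{\sigma_A}_{m,jD}\,q^{m+jA}.
$$
Here $A\ne D$ in the product, and all coefficients are rational. Let $p>nM$ be prime. In the first term the coefficients of $q$ and $q^p$ are equal. In the second the coefficient of $q$ is zero. The coefficient of $q^p$ lies in $p\mathbb Z_{(p)}$, because $m+jA=p$ forces $m,j<p$. So $\Phi(\Psi-h)=0$, and $F_T=\Psi-h-\omega_T$ has the required properties. ∎

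**Corollary 4.3.** *Let $\mathcal W$ be the $\mathbb Q$-span of $M_2(\Gamma)_{\mathbb Q}$ and the $\omega_T$. Then $\Phi$ is defined on $\mathcal H(\Gamma)_{\mathbb Q}$, and $\Phi(\mathcal H(\Gamma)_{\mathbb Q})=\Phi(\mathcal W)$.*

**Proof:** Let $F\in\mathcal H(\Gamma)$. After subtracting a combination of the $F_T$ we have $e_F=0$. The bilinear form $\int_\delta F|_2(\gamma-1)$ lies in $H^1(X,\mathbb C)\otimes S_2(\Gamma)$ and is now symmetric. Hence it is a symmetric element of $S_2(\Gamma)\otimes S_2(\Gamma)$.

Let $f_1,\dots,f_g$ be a basis of $S_2(\Gamma)$ with integer coefficients. Modulo $M_2(\Gamma)$, the form $F$ is then a combination of the forms
$$
G_{ij}=d\Big(\int_\infty^zf_i\int_\infty^zf_j\Big)\in\mathcal H(\Gamma)_{\mathbb Q}.
$$
So $\mathcal H(\Gamma)$ is spanned by the $F_T$, the $G_{ij}$ and $M_2(\Gamma)_{\mathbb Q}$. These all have rational coefficients, so they span $\mathcal H(\Gamma)_{\mathbb Q}$ over $\mathbb Q$. Finally, $\Phi(G_{ij})=0$ by the argument at the end of the last proof. ∎

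## 5. Differentials of the third kind and Heegner divisors

We must now understand $\Phi$ on differentials with simple poles. If $\omega=\sum c(n)q^n\,dq/q$ is defined over $\mathbb Q$, the Cartier operator $C$ acts on its reduction modulo a large prime $p$ by
$$
C\omega=\sum c(pn)q^n\,dq/q.
$$
So $c(p)-c(1)$ is the coefficient of $q$ in $C\omega-\omega$. In particular,
$$
\Phi(d\log u)=0\qquad(u\in\mathbb Q(X)^\times). \tag{5.1}
$$

The converse of (5.1) rests on two propositions, whose proofs we postpone to Sections 8 and 9.

**Proposition A.** *Let $G$ be a semi-abelian variety over $\mathbb Q$. Let $\xi$ be an invariant differential and $w$ an invariant derivation, both over $\mathbb Q$. Suppose that $\xi(w)=0$, and that $\xi(w^p)=0$ on the reduction of $G$ modulo $p$ for all large $p$. Then $w$ is tangent to a connected subgroup $H\subset G$, defined over $\mathbb Q$, on which $\xi$ vanishes.*

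**Proposition B.** *Let $\omega$ be a differential on $X$ over $\mathbb Q$, with at most simple poles and with $\Phi(\omega)=0$. Let $f$ be a newform on $\Gamma_0(N)$ and $\pi:J\to A_f$ the associated quotient. Then the class of the residue divisor of $\omega$ maps to zero in $A_f(\overline{\mathbb Q})\otimes\overline{\mathbb Q}$.*

We also need three known results about the classes $y(D,r)$.

**(G1)** For every linear form $\lambda$ on $J_0(N)(\mathbb Q)\otimes\mathbb Q$, the series
$$
\sum_{4Nn>r^2}\lambda\big(y(4Nn-r^2,r)\big)\,e(n\tau+rz)
$$
is a Jacobi cusp form of weight 2 and index $N$. See [GKZ], [Bo] and [BO].

**(G2)** Let $f$ be a newform on $\Gamma_0(N)$. The $f$-components of the $y(D,r)$ in $J_0(N)(\mathbb Q)\otimes\mathbb C$ span a line if $L(f,s)$ has a simple zero at $s=1$. Otherwise they all vanish. For root number $-1$ this is in [GKZ], and in [BO], Section 7, for all $D$ and $r$. For root number $+1$ it holds because $y(D,r)$ is fixed by the Fricke involution.

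**(G3)** If $L(f,s)$ has a simple zero at $s=1$, then some $y(D,r)$ with $(r,N)=1$ has nonzero $f$-component, by [GZ] and [Wa]. The span of the $y(D,r)$ with $(r,N)=1$ is stable under $T_\ell$ for primes $\ell\nmid2N$; see [GKZ], Chapter I.

## 6. Proof of Theorem 2.1

In this section $\Gamma=\Gamma_1(N)$. We first separate the individual Heegner divisors in (4.3).

**Lemma 6.1.** *If $(r,N)=1$, then $y(D,r)$ lies in the $\mathbb Q$-span of the $y_T$.*

**Proof:** Let $\lambda$ be a linear form that kills every $y_T$. Define formal series
$$
h_r=\sum_D\lambda(y(D,r))\,q^{D/4},\qquad \vartheta_t=\sum_{t'\equiv t\ (2N)}q^{t'^2/4}.
$$
Let $(a,N)=1$ and $n\equiv a(a+r)\pmod N$. Every matrix in $\mathcal S(a,n)$ has $d'-a'\equiv r\pmod N$, so the corresponding operator is admissible. Only the terms with $t\equiv2a+r\pmod N$ contribute to (4.3). Multiplying $\lambda(y_T)=0$ by $q^n$ and summing over these $n$ gives
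$$
h_r\,\vartheta_{2a+r}+h_{r+N}\,\vartheta_{2a+r+N}=0. \tag{6.1}
$$

For $|t|\le N$, the leading exponent of $\vartheta_t/\vartheta_{t+N}$ is $(2N|t|-N^2)/4$. This ratio therefore determines $t$ modulo $2N$ up to sign, and so at most two classes $a$ modulo $N$ give the same ratio. As $\varphi(N)\ge3$, two of the equations (6.1) are independent. Hence $h_r=0$. ∎

Let $f$ be the newform of $E$ and $\pi:X_0(N)\to E$ a modular parametrization. Then $\pi^*(dx/y)=cf$ with $c\in\mathbb Q^\times$. The differential
$$
\omega_P=\frac{y_0\,dx}{(x-x_0)\,y}
$$
has residue divisor $(P)-(-P)$. Modulo a large prime $p$ we have $y_0^{p-1}=1$, and so
$$
\frac{y^{p-1}}{x-x_0}=\frac1{x-x_0}+U(x).
$$
Here $U$ is a polynomial of degree less than $2p-1$, whose coefficient of $x^{p-1}$ is $\sum_{j\ge p}b_jx_0^{j-p}$. Since $C(y^{-p}\eta)=y^{-1}C\eta$, we obtain
$$
C\omega_P=\omega_P+\theta_p(P)\,dx/y.
$$
Therefore $\omega=c^{-1}\pi^*\omega_P$ satisfies
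$$
\Phi(\omega)=(\theta_p(P))_p. \tag{6.2}
$$
The class of its residue divisor is $2c^{-1}\pi^*P$.

Suppose that (1) holds. The projector onto the $f$-component is $\pi^*\pi_*/\deg\pi$. By strong multiplicity one it is a polynomial in the $T_\ell$ with $\ell\nmid2N$. So (G3) and Lemma 6.1 show that the span of the $y_T$ contains $\pi^*P'$ for some $P'\in E(\mathbb Q)$ of infinite order. The group $E(\mathbb Q)$ has rank one by [Ko], so this span contains $\pi^*P$.

It follows that
$$
\omega=\sum x_T\,\omega_T+x\,d\log u+h,
$$
with $x_T,x\in\mathbb Q$, $u\in\mathbb Q(X_0(N))^\times$ and $h\in S_2(\Gamma_0(N))_{\mathbb Q}$. By (5.1) and Corollary 4.3 there is $F\in\mathcal H(\Gamma)_{\mathbb Q}$ with $\Phi(F)=\Phi(\omega)$. The Eisenstein series $d\log(\Delta(Nz)/\Delta(z))$ is killed by $\Phi$, and its coefficient of $q$ is nonzero. Subtracting a multiple of it makes $a(1)=0$. Then (6.2) gives (2).

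Conversely, suppose that (2) holds. By Corollary 4.3 there is $\omega'\in\mathcal W$ with $\Phi(\omega-\omega')=0$. Apart from cusps, the residue divisor of $\omega'$ is pulled back from a combination of the $Z(D,r)$. Cuspidal divisors of degree zero have torsion class, by the Manin–Drinfeld theorem. Proposition B therefore places $P$ in the span of the $\pi_*y(D,r)$. One of these is then nonzero, and (G2) gives (1). This proves Theorem 2.1.

## 7. Calculating $\dim\Phi(\mathcal H(\Gamma_0(N))_{\mathbb Q})$

In this section $N$ is prime and $\Gamma=\Gamma_0(N)$, so $S_2(\Gamma)$ has a basis of newforms.

**Lemma 7.1.** *If $h\in S_2(\Gamma)$ and its coefficients $a_h(p)$ at primes are bounded, then $h=0$.*

**Proof:** Write $h=\sum c_ff$ in terms of newforms. Rankin–Selberg theory gives
$$
\sum_{p\le x}\frac{a_h(p)a_f(p)}{p^2}=(c_f+o(1))\log\log x.
$$
The left side is bounded, since $|a_f(p)|\le2\sqrt p$. ∎

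It follows that $\Phi$ is injective on $S_2(\Gamma)_{\mathbb Q}$. Indeed, $a_h(p)-a_h(1)$ has bounded denominator and is $O(\sqrt p)$, so it is zero once it is divisible by a large $p$. The Eisenstein series is killed by (5.1). This proves the first formula of Theorem 2.2.

**Lemma 7.2.** *The $y_T$ span a space of dimension $r(N)$.*

**Proof:** By (4.3) and (G2), it suffices to show that a linear form $\lambda$ killing every $y_T$ also kills every $y(D,r)$. Let $\phi$ be the Jacobi form of (G1).

The function $\phi(N\tau,z)$ transforms with weight 2 and index 1 under $\Gamma_0(N)$ and the lattice $N\mathbb Z\tau+\mathbb Z$. Its trace
$$
\psi(\tau,z)=\sum_{j\bmod N}e(j^2\tau+2jz)\,\phi(N\tau,z+j\tau)
$$
is therefore a Jacobi cusp form of weight 2 and index 1 on $\Gamma_0(N)$. Its coefficient of $e(n\tau+tz)$ is
$$
\sum_{r\bmod 2N}\lambda\big(y(4n-t^2,r)\big). \tag{7.1}
$$
For a prime $\ell\ne N$, the $\ell$th coefficient of $\psi(\tau,0)\in S_2(\Gamma)$ is thus $2\lambda(y_{T_\ell})=0$. Lemma 7.1 gives $\psi(\tau,0)=0$.

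Arakawa and Böcherer [AB] proved that, for squarefree $N$, restriction to $z=0$ is injective on Jacobi forms of weight 2 and index 1 on $\Gamma_0(N)$. So $\psi=0$ and every sum (7.1) vanishes. As $N$ is prime, $D$ determines $r$ modulo $2N$ up to sign. Since $y(D,r)=y(D,-r)$, each $\lambda(y(D,r))$ is zero. ∎

Taking the class of the residue divisor maps $\mathcal W$ onto the span of the $y_T$. Let $\mathcal W_0$ be the kernel. It contains $S_2(\Gamma)_{\mathbb Q}$, and each of its elements is a rational cusp form plus a multiple of some $d\log u$. Hence $\dim\Phi(\mathcal W_0)=g$.

The map from $J$ to the product of the $A_f$, one for each Galois orbit of newforms, is an isogeny. By Proposition B, the kernel of $\Phi$ on $\mathcal W$ is therefore contained in $\mathcal W_0$. Consequently
$$
\dim\Phi(\mathcal W)=g+\dim\mathcal W/\mathcal W_0=g+r(N).
$$
With Corollary 4.3, this proves Theorem 2.2.

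## 8. Proof of Proposition A

The algebraicity theorem of [Bs] would apply if all of $\ker\xi$ were closed under $p$th powers. We know this only for the one vector $w$, so we extrapolate in that direction, as in Baker's method. The zero estimate at the end follows the pattern of [Wü] and [Ph].

There is a largest connected subgroup $H$ on which $\xi$ vanishes, and it is defined over $\mathbb Q$. Passing to $G/H$, we may assume $H=0$. We suppose that $w\ne0$ and derive a contradiction.

Note first that $\xi$ cannot vanish on an irreducible subvariety $V$ of positive dimension through the identity $e$. If it did, then for large $s$ the alternating sum $V^{2s}\to G$ would map onto a connected subgroup of positive dimension and would pull $\xi$ back to zero.

**Setup.** Let $n=\dim G\ge2$. Choose a rational basis $\partial_1=w,\partial_2,\dots,\partial_{n-1}$ of $\ker\xi$. Embed $G$ in a projective space over $\mathbb Q$, with $e=(1:0:\dots:0)$, so that the exponential map is given by entire functions $\Theta_i$ satisfying
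$$
\Theta_0(0)=1,\qquad \log|\Theta_i(z)|\le c\,(1+|z|^2).
$$
This is possible by [Se2]. Let $x_i$ be the affine coordinates, numbered so that $x_1,\dots,x_n$ are algebraically independent.

Take generators for the coordinate ring of an affine neighbourhood of $e$ that vanish at $e$ and include the $x_i$. Let $\mathcal R$ be the ring they generate over $\mathbb Z$. Its elements take integer values at $e$. After multiplying the $\partial_i$ by an integer, we may assume that they preserve $\mathcal R$. For every large $p$, the hypothesis gives integers $\lambda_i$ such that
$$
\mathcal D_p=\partial_1^p-\sum_i\lambda_i\partial_i\quad\text{maps }\mathcal R\otimes\mathbb Z_{(p)}\text{ into }p\,\mathcal R\otimes\mathbb Z_{(p)}. \tag{8.1}
$$

**The auxiliary polynomial.** Write multi-indices as $m=(m_1,m')$. Put $K=8n$ and let $S$ be a large integer. Consider the equations
$$
\partial^mQ(e)=0\qquad(m_1<KS,\quad |m'|\le S) \tag{8.2}
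$$
for a polynomial $Q\in\mathbb Z[x_1,\dots,x_n]$ of degree at most $D$. Take $D$ minimal such that there are at least $K+1$ times as many unknowns as equations. Then $D\asymp S^{(n-1)/n}$.

By Cauchy's inequality, the coefficients of the system are integers of size at most $m!\,c^{|m|+D}$. Siegel's lemma gives a solution $Q\ne0$ whose coefficients are at most $\exp(2S\log S)$.

Fix a large constant $k$, and define the weight of $m$ by $\operatorname{wt}(m)=m_1+k|m'|$.

**Lemma 8.1.** *If $S$ is large in terms of $k$, then $\partial^mQ(e)=0$ whenever $\operatorname{wt}(m)\le kS$.*

**Proof:** Otherwise choose $m$ of least weight for which the integer $\delta=\partial^mQ(e)$ is nonzero. Then $|m'|\le S$, so (8.2) forces $KS\le m_1\le kS$.

Let $p>k$ satisfy (8.1), and write $m_1=ps+s_0$ with $0\le s_0<p$. The operator $\partial_1^{s_0}\mathcal D_p^{\,s}\partial^{(0,m')}$ equals $\partial^m$ plus terms of smaller weight. Applied to $Q$ at $e$ it therefore gives $\delta$, and so $p^s\mid\delta$. Mertens' estimate yields
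$$
\log|\delta|\ge m_1\log S-O_k(S). \tag{8.3}
$$

By the minimality of $m$, the number $\delta$ is also the $m$th derivative at 0 of the entire function $\Theta_0^D\cdot(Q\circ\exp)$ on $\ker\xi\otimes\mathbb C$. Apply Cauchy's inequality with radius $(S/D)^{1/2}\asymp S^{1/(2n)}$ in the first variable and radius 1 in the others. This gives
$$
\log|\delta|\le m_1\Big(1-\frac1{2n}\Big)\log S+3S\log S+O_k(S).
$$
Since $m_1/(2n)\ge4S$, this contradicts (8.3). ∎

**The zero estimate.** Let $\mathcal O$ be the local ring of $G_{\overline{\mathbb Q}}$ at $e$, and put $\tau=kS/n$. For $0\le j\le n$ let
$$
I_j=\big(\partial^mQ:\operatorname{wt}(m)\le j\tau\big)\subset\mathcal O.
$$
These ideals are nonzero, and they are proper by Lemma 8.1. So for some $j<n$ the rings $\mathcal O/I_j$ and $\mathcal O/I_{j+1}$ have the same dimension. Choose a prime $\mathfrak p$ minimal over both ideals. It defines a subvariety $V$ through $e$, of codimension $d\ge1$ say. By Leibniz's rule,
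$$
\partial^mI_j\subset\mathfrak p\qquad(\operatorname{wt}(m)\le\tau). \tag{8.4}
$$

The ideal $I_j$ is generated by polynomials of degree $O(D)$. To see this, write the addition law near $(e,e)$ as $x_i(x+y)=A_i(x,y)/A_0(x,y)$ with $A_0(e,e)\ne0$. Then
$$
\partial_y^m\big(A_0(x,y)^DQ(x+y)\big)\big|_{y=e}
$$
has degree $O(D)$ in $x$. It is a unit times $\partial^mQ$ plus an $\mathcal O$-linear combination of lower derivatives.

Now apply Bézout's inequality ([Fu], Section 12.3) to $d$ general linear combinations of these generators. We get
$$
\operatorname{length}(\mathcal O_{\mathfrak p}/I_j\mathcal O_{\mathfrak p})\ll D^d, \tag{8.5}
$$
with a constant independent of $k$ and $S$. There are two cases.

Suppose $\dim V>0$. Since $\xi$ does not vanish on $V$, some $d$ of the $\partial_i$ form a basis of the normal space at the generic point of $V$. Choose regular parameters of $\mathcal O_{\mathfrak p}$ dual to these derivations modulo $\mathfrak p$. An element of exact order $s$ in $\mathcal O_{\mathfrak p}$ then has a derivative of order $s$ that lies outside $\mathfrak p$. By (8.4), every element of $I_j$ has order greater than $S/n$. The length in (8.5) is thus $\gg S^d$. This is impossible, because $D=o(S)$.

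Suppose $V=\{e\}$, so that $d=n$. The linear forms $h\mapsto\partial^mh(e)$ with $\operatorname{wt}(m)\le\tau$ are independent, and they vanish on $I_j$ by (8.4). Their number is at least
$$
\frac{\tau^{n-1}}{(n-1)!\,k^{n-2}}=\frac{k\,S^{n-1}}{(n-1)!\,n^{n-1}}.
$$
But (8.5) bounds this number by $O(D^n)=O(S^{n-1})$, uniformly in $k$. This is impossible for large $k$, and Proposition A is proved.

## 9. Proof of Proposition B

Subtracting a rational multiple of some $d\log u$ changes neither $\Phi(\omega)$ nor the class of the residue divisor. So we may assume that $\omega=\sum_{n\ge1}c(n)q^n\,dq/q$ is regular at $\infty$.

Let $\mathfrak m$ be the polar divisor of $\omega$, and let $\iota:X\setminus\mathfrak m\to J_{\mathfrak m}$ be the map to the generalized Jacobian with $\iota(\infty)=e$. We use the following facts from [Se1].

- We have $\omega=\iota^*\xi_0$ for an invariant differential $\xi_0$ on $J_{\mathfrak m}$.
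- The characters of the maximal torus of $J_{\mathfrak m}$ are the divisors $\mathfrak d$ of degree zero supported on $\mathfrak m$.
- Up to sign, the restriction of $\xi_0$ to this torus corresponds to the residue divisor of $\omega$.
- Up to sign, the pushout of $J_{\mathfrak m}$ by the character $\mathfrak d$ is the extension of $J$ by $\mathbb G_m$ with class $[\mathfrak d]\in J^\vee=J$.

Let $v$ be the invariant derivation whose value at $e$ is $d\iota(\partial/\partial q)$. Then $\xi_0(v)=c(1)$. Modulo $p$, Cartier's formula gives $\big((C\xi_0)(v)\big)^p=\xi_0(v^p)$. Since $C$ commutes with $\iota^*$, we obtain $\xi_0(v^p)\equiv c(p)$.

On $G=J_{\mathfrak m}\times\mathbb G_m$, with coordinate $t$ on the second factor, put
$$
\xi=\xi_0-dt/t,\qquad w=v+c(1)\,t\,\partial/\partial t.
$$
Then $\xi(w)=0$, and $\xi(w^p)\equiv c(p)-c(1)\equiv0$ for large $p$. Proposition A supplies a connected subgroup $H$ over $\mathbb Q$, tangent to $w$, on which $\xi$ vanishes. Let $J'$ be its image in $J$.

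The Lie algebra of $J'$ contains the tangent vector of $X$ at $\infty$, on which $f$ takes the value $a_f(1)=1$. So $\pi$ is nonzero on $J'$. The variety $A_f$ is $\mathbb Q$-simple, and it occurs once in $J$ because $f$ is new. Hence $J'$ contains the image of $\pi^\vee:A_f^\vee\to J$.

Let $\mathbb T$ be the maximal torus of $G$, and let $(\mathfrak d,j)$ be a character of $\mathbb T$ that is trivial on $H\cap\mathbb T$. The image of $H$ splits the corresponding pushout over $J'$. So $[\mathfrak d]$ restricts trivially to $J'$, and therefore $\pi[\mathfrak d]=0$.

Finally, the restriction of $\xi$ to $\mathbb T$ vanishes on $H\cap\mathbb T$. It is therefore a $\overline{\mathbb Q}$-linear combination of the differentials of such characters. Hence the residue divisor of $\omega$ is a $\overline{\mathbb Q}$-linear combination of divisors $\mathfrak d$ with $\pi[\mathfrak d]=0$. This proves Proposition B.

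## 10. Further Questions

1. Does (2) imply (1) in Theorem 2.1 without the restriction to Hecke type? Our method says nothing about $\Phi(f_1\int f_2)$ for distinct newforms $f_1$ and $f_2$.
2. If $E$ has rank at least two, is $\theta_p(P)$ the $p$th coefficient of a form of higher order?
3. What is the analogue of Theorem 2.2 at composite level? There $\Phi$ kills the oldforms $f(dz)$ with $d>1$.
4. Do the rational bases of Theorem 2.3 detect Heegner cycles in weight $k>2$?
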